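# Full Abstraction for Variational Quantum Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hybrid classical-quantum language VQPL of Jia, Kornell, Lindenhovius, Mislove and Zamdzhiev, whose semantics in dcpo's and von Neumann algebras is known to be strongly adequate. We prove that this semantics is equationally fully abstract: two terms have the same denotation exactly when no context distinguishes their probabilities of termination. The theorem holds at all types, including mixed-variance recursive ones, and neither the language nor the model is changed. In particular, no parallel operators or statistical tests are added. The same proof gives full abstraction for the valuations model of the classical fragment PFPC. We also show that the order of the model is strictly finer than the contextual preorder, so the theorem does not extend to inequalities.

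**Keywords:** Quantum Programming, Probabilistic Programming, Full Abstraction

## 1 Introduction

A variational quantum program alternates between two kinds of computation. A quantum routine is run and measured, and a classical program uses the random outcome to choose the next routine. Jia et al. [12] designed the language VQPL for such programs. They interpret its classical part by valuations on dcpo's and its quantum part by von Neumann algebras. Their main theorem, strong adequacy, implies that terms with equal denotations can replace each other in every program. It leaves open whether the model validates *every* such replacement, that is, whether it is fully abstract.

There is good reason to doubt this. The model interprets a function type by all Scott-continuous maps. For PCF this destroys full abstraction, because two programs may differ only on parallel-or [18]. Probability brings further undefinable elements, such as the test of whether a program terminates with probability greater than $1/2$. Known full abstraction theorems for valuation models add such tests, together with nondeterminism, to the language [9, 10]. Those that leave a probabilistic or quantum language unchanged use other models, built from power series or games [5, 7, 8, 21].

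The difficulty is visible at the type $(1\to1)\to1$. It denotes all Scott-continuous maps $h\colon[0,1]\to[0,1]$, whereas the definable ones are power series with nonnegative coefficients. A recursive program can compute the least fixed point of $h$, and this fixed point jumps as $h$ varies, even among monotone polynomials. So agreement on definable arguments does not extend to all arguments simply by density or analytic continuation.

### 1.1 Our Contributions

We prove that, for all terms $m,n$ of VQPL of the same type and in the same context,
$$[\![m]\!]=[\![n]\!]\quad\Longleftrightarrow\quad m\text{ and }n\text{ are contextually equivalent}$$
(Theorem 5.2.1). Here $[\![-]\!]$ is the interpretation of [12]. Adequacy gives the implication from left to right, and we supply the converse. To our knowledge the result is new even for the classical sublanguage PFPC and its model in [13].

After recalling the language and the model (§2), we expand each program into the sequences of calls that it makes to its environment. We show that its denotation is the least solution of the resulting equations (§3). The calls are recorded in a formal power series, and our main technical result is that contexts determine every coefficient of this series, once equivalent arguments are identified (§4). Commutativity of the valuations monad then turns equality of series into equality of denotations (§5). There we also show that the order of the model is not fully abstract. Earlier work, and the ideas we take from it, are discussed in §6.

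## 2 VQPL and its Model

In this section we recall what we need from [12] and describe the elements of the model.

### 2.1 Types and Terms

The classical and quantum types are
$$P,R::=X\mid 1\mid P+R\mid P\times R\mid P\to R\mid Q(\mathbf A,\mathbf B)\mid\mu X.P,$$
$$\mathbf A,\mathbf B::=\mathbf X\mid\mathbf I\mid\mathbf{qbit}\mid\mathbf A\oplus\mathbf B\mid\mathbf A\otimes\mathbf B\mid\mu\mathbf X.\mathbf A .$$
Types are closed unless stated otherwise. A quantum type $\mathbf O$ without $\mathbf{qbit}$ is *observable*, and $|\mathbf O|$ is its classical copy.

Classical terms $\Phi\vdash m:P$ are those of call-by-value FPC, together with:

- the values $\lambda\vec{\mathbf x}.\mathbf q$, new, meas and $U$ (a unitary), which have types $Q(\mathbf A,\mathbf B)$;
- the term $\mathrm{run}\,[\psi,\ell,\mathbf q]:|\mathbf O|$, which executes $\mathbf q:\mathbf O$ on the state $\psi$, with $\ell$ linking variables to qubits.

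Quantum terms $\Phi;\mathbf\Gamma\vdash\mathbf q:\mathbf A$ are the linear introduction and elimination forms for $\mathbf I,\oplus,\otimes,\mu$, together with $m\mathbf q$, $\mathbf{init}\ m$ and $\mathbf{let}\ x=\mathrm{lift}\ \mathbf q\ \mathbf{in}\ \mathbf r$. Term recursion, divergence and coin tosses are derivable. We write $\mathrm{Halt}(m)$ for the probability that a closed term terminates.

**Definition 2.1.1.** Two classical or two quantum terms $m,n$, with the same typing judgement, are *contextually equivalent*, written $m\simeq n$, if $\mathrm{Halt}(C[m])=\mathrm{Halt}(C[n])$ for every context $C$ that makes them closed terms of type $1$.

### 2.2 The Model

We use the following published results.

**(M1)** For a dcpo $D$, let $\mathcal MD$ be the least sub-dcpo of the subprobability valuations on $D$ that contains the simple valuations. Then $\mathcal M$ is a commutative monad on $\mathbf{DCPO}$ [13]. We identify $\mathcal M1$ with $[0,1]$.

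**(M2)** Let $\mathbf Q$ be the opposite of the category of hereditarily atomic von Neumann algebras and normal completely positive subunital maps. It is symmetric monoidal, with coproducts and zero maps. Its homsets are pointed dcpo's, on which $\circ$ and $\otimes$ are Scott-continuous and linear in each argument [4]. Each homset has a Scott-continuous linear barycentre map that makes it an $\mathcal M$-algebra [12, §5.3].

We write $x\leftarrow\nu;\,f(x)$ for the integral of a Scott-continuous $f$ against $\nu\in\mathcal MD$. Here $f$ may take values in $\mathcal MD'$, in a homset of $\mathbf Q$, or in $[0,\infty]$. Scott-continuous maps on $\mathcal MD$ are determined by their values on simple valuations, so integration commutes with $\circ$ and $\otimes$ in each argument.

**(M3)** Classical types denote dcpo's, with
$$[\![P\to R]\!]=[[\![P]\!]\to\mathcal M[\![R]\!]],\qquad[\![Q(\mathbf A,\mathbf B)]\!]=\mathbf Q([\![\mathbf A]\!],[\![\mathbf B]\!]).$$
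Recursive types are parameterised initial algebras, constructed as colimits of $\omega$-chains of embeddings on the classical side and of $*$-homomorphisms on the quantum side [12, §§6–7].

For $\gamma\in[\![\Phi]\!]$ we have $[\![m]\!]\gamma\in\mathcal M[\![P]\!]$ and $[\![\mathbf q]\!]\gamma\in\mathbf Q([\![\mathbf\Gamma]\!],[\![\mathbf A]\!])$. A value denotes a Dirac valuation, which we identify with its point. The dcpo $[\![|\mathbf O|]\!]$ is discrete, and we identify $\mathbf Q(\mathbb C,[\![\mathbf O]\!])$ with $\mathcal M[\![|\mathbf O|]\!]$ [12, §5.2]. The FPC terms have their usual monadic interpretation, and
$$\begin{aligned}
[\![\lambda\vec{\mathbf x}.\mathbf q]\!]\gamma&=[\![\mathbf q]\!]\gamma,\qquad[\![\mathbf{init}\ m]\!]\gamma=[\![m]\!]\gamma,\\
[\![m\mathbf q]\!]\gamma&=(f\leftarrow[\![m]\!]\gamma;\,f)\circ[\![\mathbf q]\!]\gamma,\\
[\![\mathrm{run}\,[\psi,\ell,\mathbf q]]\!]\gamma&=\mathrm{drop}\circ([\![\mathbf q]\!]\gamma\otimes\mathrm{id})\circ\mathrm{state}_{\psi,\ell},\\
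[\![\mathbf{let}\ x=\mathrm{lift}\ \mathbf q\ \mathbf{in}\ \mathbf r]\!]\gamma&=\big[\,[\![\mathbf r]\!](\gamma,b)\,\big]_{b\in[\![|\mathbf O|]\!]}\circ([\![\mathbf q]\!]\gamma\otimes\mathrm{id}).
\end{aligned}$$
The map drop discards the auxiliary qubits, and $[-]_b$ is copairing. The other quantum terms are interpreted from their subterms and fixed structural maps using $\circ$, $\otimes$ and copairing.

**(M4)** Substitution of values is interpreted by composition. For closed $m$, the valuation $[\![m]\!]$ is the sum of the $\delta_{[\![v]\!]}$, weighted by the probability that $m$ reduces to $v$. In particular $[\![m]\!]=\mathrm{Halt}(m)$ at type $1$ [12, §7.4].

### 2.3 Shapes and Tomography

We call the types $P\to R$ and $Q(\mathbf A,\mathbf B)$ *atomic* and let $F$ range over them. Each $[\![F]\!]$ has a least element $0$. Variables of atomic type are called *names*, and there are countably infinitely many of each type.

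A *pattern* is a value built from names by $()$, pairs, injections and fold. Erasing its names leaves a *shape*, and the erased positions are its *leaves*. A value whose free variables are names consists of a shape with values of atomic type at the leaves. Similarly, a shape $s$ of a quantum type is a quantum value with its $|s|$ qubit variables erased.

**Lemma 2.3.1.**

1. $[\![P]\!]$ is the coproduct, over the shapes of type $P$, of the products of the domains $[\![F]\!]$ at the leaves.
2. Define $p_k\colon[\![P]\!]\to[\![P]\!]$ leafwise. At atomic types put $p_0=0$ and
$$p_{k+1}(f)=\mathcal Mp_k\circ f\circ p_k\ \text{ at function types},\qquad p_{k+1}=\mathrm{id}\ \text{ at types }Q(\mathbf A,\mathbf B).$$
Then $(p_k)$ is increasing and has supremum $\mathrm{id}$.
3. $[\![\mathbf A]\!]=\bigoplus_s\mathrm M_{2^{|s|}}(\mathbb C)$, where $s$ ranges over the shapes of $\mathbf A$.

*Proof.* See Appendix A. ∎

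Thus a morphism $\chi\colon[\![\mathbf A]\!]\to[\![\mathbf B]\!]$ is the sum of its *blocks* $\chi_{s,t}$, where $\chi_{s,t}$ is the part from summand $s$ to summand $t$, extended by zero.

Let $u$ be a product of $|s|$ states chosen from $|0\rangle,|1\rangle,|{+}\rangle,|{+i}\rangle$. There are closed values
$$\mathrm{Prep}_{s,u}:Q(\mathbf I,\mathbf A),\qquad\mathrm{Test}_{s,u}:Q(\mathbf A,\mathbf I).$$
The first prepares shape $s$ in state $u$. The second matches its input against $s$, measures the qubits, and diverges unless the outcome is $u$. They need only the Hadamard gate $H$ and the phase gate $S$.

We call the morphisms $E=[\![\mathrm{Prep}_{t,u'}]\!]\circ[\![\mathrm{Test}_{s,u}]\!]$ *elementary*. The projections onto the four states form a basis of the Hermitian $2\times2$ matrices. This has two consequences.

- **(T1)** The numbers $[\![\mathrm{Test}_{t,u'}]\!]\circ\chi\circ[\![\mathrm{Prep}_{s,u}]\!]$ determine $\chi$.
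- **(T2)** Each $\chi_{s,t}$ is a real linear combination of the finitely many elementary morphisms from $s$ to $t$.

By (T1), integrals with values in $\mathbf Q$ are determined by scalar integrals. In particular they distribute over countable sums of valuations and of integrands.

## 3 Evaluation Relative to an Oracle

In this section we separate the computation that a term performs itself from the answers that it receives from its environment.

### 3.1 Terms with Constants

Let $K=(K_F)$ be a family of dcpo's indexed by the atomic types. A *$K$-term* is a term with no free classical variables that may contain constants $\underline d:F$, for $d\in K_F$. Constants count as values.

We order $K$-terms that differ only in their constants by comparing the constants at corresponding positions. The $K$-terms of a given type then form a coproduct of finite products of the $K_F$. This is a dcpo, and substitution is Scott-continuous. We write $\mathrm{Val}(P)$ for the sub-dcpo of values, and $\mathrm{Pat}(P)$ for the values that have constants at all leaves.

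**Definition 3.1.1.** An *oracle* $o$ is a family of Scott-continuous maps
$$K_{P\to R}\times\mathrm{Val}(P)\to\mathcal M\,\mathrm{Pat}(R),\qquad K_{Q(\mathbf A,\mathbf B)}\to\mathbf Q([\![\mathbf A]\!],[\![\mathbf B]\!]).$$

We define Scott-continuous maps $m\mapsto\mathrm{ev}(m)\in\mathcal M\,\mathrm{Val}(P)$ and $\mathbf q\mapsto\mathrm{qev}(\mathbf q)\in\mathbf Q([\![\mathbf\Gamma]\!],[\![\mathbf A]\!])$ as the least solution of the following equations. We put $\mathrm{ev}(v)=\delta_v$ when $v$ is $()$ or a value of atomic type, and
$$\begin{aligned}
\mathrm{ev}((m,n))&=v\leftarrow\mathrm{ev}(m);\ v'\leftarrow\mathrm{ev}(n);\ \delta_{(v,v')},\\
\mathrm{ev}(\mathrm{case}\ m\ \mathrm{of}\ \mathrm{in}_ix_i\Rightarrow n_i)&=\mathrm{in}_iv\leftarrow\mathrm{ev}(m);\ \mathrm{ev}(n_i[v/x_i]),\\
\mathrm{ev}(mn)&=f\leftarrow\mathrm{ev}(m);\ v\leftarrow\mathrm{ev}(n);\ \mathrm{ap}(f,v),\\
\mathrm{qev}(m\mathbf q)&=(f\leftarrow\mathrm{ev}(m);\ \mathrm{qap}(f))\circ\mathrm{qev}(\mathbf q),\\
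\mathrm{qev}(\mathbf{let}\ x=\mathrm{lift}\ \mathbf q\ \mathbf{in}\ \mathbf r)&=\big[\mathrm{qev}(\mathbf r[b/x])\big]_b\circ(\mathrm{qev}(\mathbf q)\otimes\mathrm{id}).
\end{aligned}$$
Here
$$\mathrm{ap}(\lambda x.m,v)=\mathrm{ev}(m[v/x]),\qquad\mathrm{ap}(\underline d,v)=o(d,v),$$
$$\mathrm{qap}(\lambda\vec{\mathbf x}.\mathbf q)=\mathrm{qev}(\mathbf q),\qquad\mathrm{qap}(\underline d)=o(d),$$
and qap sends new, meas and $U$ to their denotations.

Injections, projections, fold and unfold push $\mathrm{ev}(m)$ forward along the corresponding operation on values. For run, $\mathbf{init}$ and the linear quantum constructs we use the clauses of (M3), with ev and qev on the subterms and with $\mathrm{Val}(|\mathbf O|)=[\![|\mathbf O|]\!]$.

The solution depends Scott-continuously on $o$, and $\mathrm{ev}(v)=\delta_v$ for all values. We show the oracle as a subscript when necessary.

### 3.2 Reading Back Denotations

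Now take $K_F=[\![F]\!]$, so that $K$-terms have denotations. By Lemma 2.3.1 we may identify $\mathrm{Pat}(P)$ with $[\![P]\!]$, and we write $\underline d$ for the value corresponding to any $d\in[\![P]\!]$.

A *reading* $G$ is a family of Scott-continuous maps $\mathrm{Val}(F)\to[\![F]\!]$, extended leafwise to all types. It determines the oracle
$$o_G(f,v)=f(Gv),\qquad o_G(\chi)=\chi .$$
We write $\mathrm{ev}_G$ for the resulting evaluation. Define a Scott-continuous operator $\Psi$ on readings by
$$\Psi(G)(V)=\begin{cases}d\mapsto\mathcal MG(\mathrm{ap}_G(V,\underline d))&\text{if }V:P\to R,\\ \mathrm{qap}_G(V)&\text{if }V:Q(\mathbf A,\mathbf B).\end{cases}$$
Let $T=\sup_j\Psi^j(0)$ be its least fixed point.

**Theorem 3.2.1 (Read-back).** For all $K$-terms, $[\![m]\!]=\mathcal MT(\mathrm{ev}_T(m))$ and $[\![\mathbf q]\!]=\mathrm{qev}_T(\mathbf q)$. For all values, $[\![v]\!]=T(v)$.

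*Proof.* See Appendix B. ∎

The theorem lets us prove properties of denotations by induction on $j$, which bounds the depth to which calls to the environment are nested inside arguments of other calls.

### 3.3 Runs

From now on the free classical variables of a *term* are names, and a *program* is a term of type $1$. For an assignment $\rho$ of elements of $K$ to names, $m[\rho]$ is the corresponding $K$-term.

A *history* is a finite list of calls
$$h=(w_1\leftarrow a_1v_1)\cdots(w_l\leftarrow a_lv_l).$$
Each $a_i$ is a name of function type and $v_i$ is a value. Each $w_i$ is a pattern of distinct new names, which are bound in everything that follows. For a Scott-continuous function $f$ of assignments, define $I(h;f)$ by $I(\varepsilon;f)=f$ and
$$I((w\leftarrow av)h;f)(\rho)=y\leftarrow o(\rho(a),v[\rho]);\ \begin{cases}I(h;f)(\rho[w\mapsto y])&\text{if $y$ has the shape of $w$},\\0&\text{otherwise.}\end{cases}$$

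A *weight* is an expression built by $\circ$ and $\otimes$ from fixed morphisms of $\mathbf Q$ and symbols $\varphi_{s,t}$, where $\varphi$ is a name of type $Q(\mathbf A,\mathbf B)$. Under an assignment $\rho$, the symbol stands for the block $o(\rho(\varphi))_{s,t}$. A weight is Scott-continuous in $\rho$ and linear in each occurrence of a symbol. It is *scalar* if it lies in $\mathbf Q(\mathbb C,\mathbb C)=[0,1]$.

**Lemma 3.3.1 (Expansion).** Every classical term $m$ has a countable family of *runs* $(h,\omega,v)$, with $\omega$ a scalar weight and $v$ a value. Every quantum term $\mathbf q$ has a countable family of runs $(h,\chi)$, with $\chi$ a weight. For all $K$, $o$ and $\rho$,
$$\mathrm{ev}_o(m[\rho])=\sum_{(h,\omega,v)}I(h;\omega\,\delta_v)(\rho),\qquad\mathrm{qev}_o(\mathbf q[\rho])=\sum_{(h,\chi)}I(h;\chi)(\rho),$$
where $\delta_v$ denotes $\rho'\mapsto\delta_{v[\rho']}$. The free names of a run occur in the term, and its values use only unitaries and states that occur in the term.

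*Proof.* We construct families for the Kleene iterates of the equations in §3.1, for all terms at once, starting from empty families. A Dirac valuation or a fixed morphism has one run, with empty history. The answers of the oracle expand as
$$o(\rho(a),v[\rho])=\sum_wI((w\leftarrow av);\delta_w)(\rho),\qquad o(\rho(\varphi))=\sum_{s,t}o(\rho(\varphi))_{s,t},$$
with one new pattern $w$ for each shape. The remaining operations preserve expansions, as follows.

*Sequencing.* If $\nu=\sum I(h;\omega\,\delta_v)$, then $(x\leftarrow\nu;g(x))=\sum I(h;\omega\,g(v))$. In each equation, the branch that $g$ takes depends only on the syntax of $v$. Hence $g(v)$ is expanded by induction or by the cases above. We then use
$$I(h;\omega\,I(h';f))=I(hh';\omega f).$$

*Composition and tensor.* We have $I(h;\chi)\circ I(h';\chi')=I(hh';\chi\circ\chi')$, and likewise for $\otimes$.

*Copairing.* A copairing is the sum of its branches, each precomposed with the projection onto its summand.

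*Observable types.* For run, a weight in $\mathbf Q(\mathbb C,[\![\mathbf O]\!])$ splits into one scalar weight for each observable value. For $\mathbf{init}$, a scalar weight is tensored with the state of the observable value.

Each new family is built monotonically from the previous ones. The families therefore increase along the iteration, and their unions expand its supremum. ∎

A term without names has only empty histories and constant weights. So its evaluation does not depend on the oracle. By Theorem 3.2.1, $\mathrm{qap}_o$ therefore sends Prep and Test to their denotations for every $o$.

## 4 Power Series and Separation

In this section we show that contexts recover the runs of a program, up to the order of the calls and equivalence of their arguments. We fix a countable set of unitaries and states that contains $H$, $S$ and the state on no qubits. Here and in §5.1 we consider only terms over this set, so there are countably many terms.

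### 4.1 The Series of a Program

We introduce commuting variables of two kinds:

- $c_{a,v,w}$, for a name $a:P\to R$, a value $v:P$ and a pattern $w:R$;
- $c_{\varphi,E}$, for a name $\varphi:Q(\mathbf A,\mathbf B)$ and an elementary morphism $E$ of that type.

A *row* consists of the indices with a given $(a,v)$ or a given $\varphi$. Let $\mathcal X$ be the Banach space of complex families $c$ for which
$$\|c\|=\sup_{\text{rows}}\ \sum_{i\in\text{row}}|c_i|$$
is finite. Take $K_F$ to be the discrete set of names of type $F$. Each $c\ge0$ with $\|c\|\le1$ defines an oracle
$$o_c(a,v)=\sum_wc_{a,v,w}\delta_w,\qquad o_c(\varphi)=\sum_Ec_{\varphi,E}E .$$

An *instance* of a run is obtained by replacing its bound names with arbitrary names of the same types, not necessarily distinct or new. Instances are counted once for each run and each replacement. For a program $M$, Lemma 3.3.1 gives
$$\mathrm{ev}_{o_c}(M)=Z_M(c):=\sum_{\text{instances }(h,\omega)}\omega(c)\prod_{(w\leftarrow av)\in h}c_{a,v,w}.\tag{4.1}$$
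By multilinearity, $\omega(c)$ is a polynomial in the $c_{\varphi,E}$ with nonnegative coefficients. So $Z_M$ is a power series with nonnegative coefficients, and $Z_M\le1$ on the nonnegative unit ball.

For a power series $Y$, let $|Y|$ be obtained by taking absolute values of the coefficients. Call $Y$ *tame* if $|Y|$ is bounded on the nonnegative part of every ball of radius less than $1$. For $c,x\ge0$ and $\lambda>0$,
$$\lambda\sum_i\partial_i|Y|(c)\,x_i\le|Y|(c+\lambda x).\tag{4.2}$$
A tame series defines a holomorphic function on the open unit ball. By (4.2), its derivative is the absolutely convergent sum $x\mapsto\sum_i\partial_iY(c)x_i$, and every $\partial_iY$ is tame. Taking $\lambda=2/3$ shows that a finite product of series $Z_M$ has derivative of norm at most $3/2$ when $\|c\|\le1/3$.

### 4.2 Testing Environments

A *basic test* is a context $t[-]$ of one of the following forms:

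- at type $P\to R$, the context $k([-]\,w)$, where $k:R\to1$ is a name and $w:P$ is a pattern;
- at type $Q(\mathbf A,\mathbf B)$, the context $\mathrm{run}\,(\mathrm{Test}_{s',u'}([-](\mathrm{Prep}_{s,u}\,{*})))$.

A *test* $\tau$ of type $P$ is a shape together with a finite, possibly empty, list of basic tests, each attached to a leaf. If $v$ has the shape of $\tau$, let $Z_{\tau,v}$ be the product of the series $Z_{t[V]}$, where $t$ runs through the list and $V$ is the value of $v$ at the leaf of $t$. Otherwise let $Z_{\tau,v}=0$.

We consider environments in which a name $a$ chooses $(\tau,w)$ with probability $\theta_{a,\tau,w}$, runs $\tau$ on its argument, and returns $w$. A name $\varphi$ acts as $E$ with probability $\theta_{\varphi,E}$. For a summable complex family $\theta$ with these indices, define
$$W(\theta,c)_{a,v,w}=\sum_\tau\theta_{a,\tau,w}Z_{\tau,v}(c),\qquad W(\theta,c)_{\varphi,E}=\theta_{\varphi,E}.$$

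If $\|\theta\|_1<1/3$, then $W(\theta,-)$ maps the ball $\|c\|\le1/3$ into itself with Lipschitz constant at most $1/2$. It therefore has a unique fixed point $c(\theta)$ in that ball. The map $W$ is holomorphic, since its rows are holomorphic and uniformly bounded. Hence $c(\theta)$ is holomorphic in $\theta$, being the uniform limit of the iterates from $0$. Put
$$\mathcal P=\{\theta\ge0:\|\theta\|_1\le1/4\}.$$
Then $c(\theta)\ge0$ on $\mathcal P$, and $c(0)=0$.

**Lemma 4.2.1 (Definability).** Let $\theta\in\mathcal P$ have finite support and dyadic entries. There are closed values $\hat a$, one for each name $a$, using no unitaries other than $H$ and $S$, such that
$$Z_M(c(\theta))=\mathrm{Halt}(M[\hat a/a]_a)$$
for every program $M$.

*Proof.* For $a:P\to R$, let $f_a$ be the abstraction that does the following.

1. It tosses fair coins to select $(\tau,w)$ with probability $\theta_{a,\tau,w}$, and diverges with the remaining probability.
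2. It diverges unless its argument has the shape of $\tau$.
3. It runs the basic tests of $\tau$ in sequence and returns $w$.

Let $f_\varphi$ be a quantum abstraction that selects and applies $E$ with probability $\theta_{\varphi,E}$. All but finitely many of these values can be taken to be closed and everywhere divergent. Mutual recursion then gives closed values $\hat a$ such that the assignment $\rho(a)=[\![\hat a]\!]$ satisfies $\rho(a)=[\![f_a]\!]\rho$ for all names.

Define $c$ as $W(\theta,-)$ is defined, but with the number $[\![t[V]]\!]\rho$ in place of each $Z_{t[V]}$. Then $c\ge0$, $\|c\|\le1/4$, and
$$\rho(a)([\![v]\!]\rho)=\sum_wc_{a,v,w}\,\delta_{[\![w]\!]\rho},\qquad\rho(\varphi)=\sum_Ec_{\varphi,E}E .$$
By Theorem 3.2.1, $[\![M]\!]\rho=\mathrm{ev}_T(M[\rho])$, and the left sides above are the answers of the oracle $o_T$. So Lemma 3.3.1 expands $[\![M]\!]\rho$ into the sum (4.1). Thus $[\![M]\!]\rho=Z_M(c)$ for every program $M$.

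Applying this to the programs $t[V]$ gives $c=W(\theta,c)$, whence $c=c(\theta)$. The claim follows from (M4). ∎

### 4.3 Separation

**Definition 4.3.1.** For programs, write $M\approx N$ if $Z_M(c(\theta))=Z_N(c(\theta))$ for all $\theta\in\mathcal P$. For values of atomic type, write $V\approx V'$ if $t[V]\approx t[V']$ for every basic test $t$. For other values, write $v\approx v'$ if they have the same shape and equivalent leaves.

Let $\bar{\mathcal X}\subseteq\mathcal X$ be the closed subspace on which $c_{a,v,w}$ depends only on the class $[v]$. Let $\bar Z_M$ be the series obtained from $Z_M$ by identifying the corresponding variables. It is tame on $\bar{\mathcal X}$ and obeys the same bounds as $Z_M$.

The fixed point equation shows that $c(\theta)\in\bar{\mathcal X}$ for $\theta\in\mathcal P$. Choose a representative of each class, and define $\bar W$ on $\bar{\mathcal X}$ by the formula for $W$ at these representatives. Then
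$$c(\theta)=\bar W(\theta,c(\theta))\qquad(\theta\in\mathcal P).\tag{4.3}$$

Call $\theta\in\mathcal P$ *generic* if $\|\theta\|_1<1/4$ and $Z_M(c(\theta))\ne Z_N(c(\theta))$ whenever $M\not\approx N$.

**Lemma 4.3.2.** The generic parameters are dense in $\mathcal P$.

*Proof.* Suppose $M\not\approx N$. The function $Z_M(c(\theta))-Z_N(c(\theta))$ is continuous on $\mathcal P$ and nonzero at some $\theta_1$. It is analytic near each segment in $\mathcal P$ that ends at $\theta_1$, so it has finitely many zeros on that segment. Its zero set is therefore closed and nowhere dense. So is the set $\|\theta\|_1=1/4$. There are countably many pairs of programs, and Baire's theorem applies to the complete metric space $\mathcal P$. ∎

The next lemma is the main step. A change in $\theta$ affects a call directly, and also through calls nested in its argument. The proof removes the second effect by inverting a linear operator.

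**Lemma 4.3.3.** If a tame series $Y$ on $\bar{\mathcal X}$ vanishes on $c(\mathcal P)$, then so does every partial derivative $\partial_iY$.

*Proof.* By continuity and Lemma 4.3.2, it suffices to treat $c=c(\theta)$ for generic $\theta$. Let $y$ be the row vector $(\partial_iY(c))_i$. Let $J$ be the derivative of $\bar W(\theta,-)$ at $c$. It is given by a nonnegative matrix and has operator norm at most $1/2$.

Fix a coordinate $j$ of $\theta$, and let $1_j$ be its unit vector. For small $z\ge0$ we have $\theta+z1_j\in\mathcal P$. Let $\dot c\in\bar{\mathcal X}$ be the derivative of $c(\theta+z1_j)$ at $z=0$. Since $\bar W$ is linear in $\theta$, differentiating (4.3) gives
$$\dot c=e_j+J\dot c,\qquad\text{where }e_j=\bar W(1_j,c).$$
Hence $\dot c=\sum_{n\ge0}J^ne_j$.

Put $L=\sum_{n\ge0}yJ^n$. By (4.2) there is a constant $C$ such that $\sum_i|y_i|x_i\le C\|x\|$ for $x\ge0$. Therefore
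$$\sum_i|L_i|x_i\le\sum_n|y|J^nx\le2C\|x\|\qquad(x\ge0).\tag{4.4}$$
All the sums involved thus converge absolutely. Since $Y$ vanishes on $c(\mathcal P)$, we obtain
$$Le_j=y\dot c=0\qquad\text{for every }j.$$

We claim that $L=0$. For $j=(\varphi,E)$, the vector $e_j$ is the unit vector at $(\varphi,E)$, so $L_{\varphi,E}=0$. For $j=(a,\tau,w)$, the equation reads
$$\sum_{[v]}L_{a,[v],w}\,Z_{\tau,v}(c)=0.\tag{4.5}$$
Fix $a$, $w$ and a shape $s$ of the argument type. The indicator of the set of indices $(a,[v],w)$, with $[v]$ varying, has norm at most $1$. So (4.4) gives $\sum_{[v]}|L_{a,[v],w}|<\infty$.

Let $\mathcal B$ be the countable set of pairs consisting of a leaf of $s$ and a basic test for that leaf. To a class $[v]$ of shape $s$ assign the point $\xi_{[v]}\in[0,1]^{\mathcal B}$ whose coordinates are the numbers $Z_{t[V]}(c)$. Distinct classes have distinct points, because $\theta$ is generic.

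As $\tau$ ranges over the tests of shape $s$, the numbers $Z_{\tau,v}(c)$ are the values at $\xi_{[v]}$ of all monomials in the coordinates, including $1$. By (4.5), the finite signed measure
$$\sum_{[v]\text{ of shape }s}L_{a,[v],w}\,\delta_{\xi_{[v]}}$$
annihilates all polynomials. It is zero by the Stone–Weierstrass theorem, so each of its atoms is zero. This proves the claim.

Finally, $y=L-LJ=0$. ∎

**Theorem 4.3.4 (Separation).** If $M\approx N$, then $\bar Z_M=\bar Z_N$ as formal power series.

*Proof.* The tame series $\bar Z_M-\bar Z_N$ vanishes on $c(\mathcal P)$. By repeated use of Lemma 4.3.3, so do its partial derivatives of all orders. Since $0=c(0)$ lies in $c(\mathcal P)$, all its coefficients vanish. ∎

## 5 Full Abstraction

We now pass from testing environments to arbitrary elements of the model. Throughout this section $K_F=[\![F]\!]$.

### 5.1 Invariance of the Read-back

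Call a reading $G$ *invariant* if $G(v[\rho])=G(v'[\rho])$ for all $v\approx v'$ and all assignments $\rho$. It is enough to check this at atomic types.

**Lemma 5.1.1.** If $G$ is invariant and $M\approx N$, then $\mathrm{ev}_G(M[\rho])=\mathrm{ev}_G(N[\rho])$ for all $\rho$.

*Proof.* We express $\mathrm{ev}_G(M[\rho])$ in terms of the coefficients of $\bar Z_M$.

*Choosing names.* For each finitely supported family $n=(n_F)$ of natural numbers, choose a set $\mathcal F_n$ that contains exactly $n_F$ names of each type $F$, none of them occurring in $M$ or $N$. Put $n!=\prod_Fn_F!$.

The *call monomial* of an instance is the product of the variables $c_{a,[v],w}$ over its calls. Call such a monomial *$n$-fresh* if its patterns $w$, counted with multiplicity, contain each name of $\mathcal F_n$ exactly once and no other names.

A run that binds $n_F$ names of each type $F$ has exactly $n!$ instances with $n$-fresh call monomials. These are the bijective renamings of its bound names into $\mathcal F_n$, and they all have the same value of $I(h;\omega)(\rho)$. No other run has an instance with an $n$-fresh call monomial.

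*Reordering calls.* For such an instance, $I(h;\omega)(\rho)=\int\omega\,d\nu_h$. Here $\nu_h$ is the valuation on assignments to $\mathcal F_n$ obtained by performing the calls of $h$ in order.

The call $w\leftarrow av$ samples the names of $w$ from the kernel
$$\rho'\mapsto\rho'(a)(G(v[\rho'])),\quad\text{restricted to the shape of }w.$$
By invariance, this kernel is determined by $(a,[v],w)$. So two instances with the same call monomial, whether from $M$ or from $N$, perform the same kernels in two possibly different orders. In each order, a kernel is independent of the names sampled by it and after it.

Consider the first kernel of the first order. It is independent of all of $\mathcal F_n$. In the second order, the kernels before it are independent of the names it samples. By commutativity of $\mathcal M$, we may move it to the front of the second order. Fixing its sample and inducting on the number of kernels shows that the two valuations agree. Thus $\nu_h$ depends only on the call monomial $\pi$, and we write it as $\nu_\pi$.

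*Collecting weights.* Let $B$ be a finite multiset of symbols $\varphi_{s,t}$. Let $R^M_{\pi,B}$ be the sum of the weights of those instances of runs of $M$ that have call monomial $\pi$ and whose weight has exactly the symbols $B$. Lemma 3.3.1 and monotone convergence give
$$\mathrm{ev}_G(M[\rho])=\sum_n\frac1{n!}\sum_{\pi\ n\text{-fresh}}\ \sum_B\int R^M_{\pi,B}\,d\nu_\pi.\tag{5.1}$$
Here $\pi$ ranges over the monomials that arise from $M$ or $N$.

Fix an assignment $\rho'$. By (T2), write $\rho'(\varphi)_{s,t}=\sum_Ex_{\varphi,E}E$ with real $x_{\varphi,E}$. A weight with symbols $B$ is then the same polynomial in $x$ as its factor $\omega(c)$ in (4.1) is in $c$.

Only finitely many monomials $x^\alpha$ can occur in these polynomials, and each such $\alpha$ determines $B$. For each $\alpha$, the nonnegative coefficients of $x^\alpha$ sum to the finite coefficient $z^M_{\pi,\alpha}$ of $\pi\,c^\alpha$ in $\bar Z_M$. Hence
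$$R^M_{\pi,B}(\rho')=\sum_\alpha z^M_{\pi,\alpha}\,x^\alpha .$$
This sum is finite, so the signs of the $x_{\varphi,E}$ cause no difficulty. Theorem 4.3.4 now gives $R^M_{\pi,B}=R^N_{\pi,B}$, and (5.1) finishes the proof. ∎

**Proposition 5.1.2.** If $M\approx N$, then $[\![M]\!]\rho=[\![N]\!]\rho$ for all $\rho$.

*Proof.* By Theorem 3.2.1 and Lemma 5.1.1, it suffices to show that $T$ is invariant. The least reading is invariant, and directed suprema preserve invariance. So suppose that $G$ is invariant and $V\approx V'$. We show that $\Psi(G)(V[\rho])=\Psi(G)(V'[\rho])$.

Suppose $V,V':P\to R$. Let $d\in[\![P]\!]$, and let $\kappa\colon[\![R]\!]\to[0,1]$ be Scott-continuous. Choose a name $k:R\to1$ and a pattern $w$ with the shape of $d$, with all these names distinct and absent from $V$ and $V'$. Put $\rho'=\rho[k\mapsto\kappa,w\mapsto d]$. Then
$$\mathrm{ev}_G\big((k(Vw))[\rho']\big)=\big(y\leftarrow\Psi(G)(V[\rho])(d);\ \kappa(y)\big),$$
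and similarly for $V'$. Since $k(Vw)\approx k(V'w)$, Lemma 5.1.1 shows that the two integrals agree. Valuations are determined by their integrals, so this case is complete.

Suppose $V,V':Q(\mathbf A,\mathbf B)$. A basic test $t$ satisfies
$$\mathrm{ev}_G(t[V][\rho])=[\![\mathrm{Test}]\!]\circ\Psi(G)(V[\rho])\circ[\![\mathrm{Prep}]\!].$$
We conclude by Lemma 5.1.1 and (T1). ∎

### 5.2 The Main Theorem

**Theorem 5.2.1 (Full Abstraction).** For all classical terms $\Phi\vdash m,n:P$ and all quantum terms $\Phi;\mathbf\Gamma\vdash\mathbf q,\mathbf r:\mathbf A$ of VQPL, with $\Phi$ arbitrary,
$$m\simeq n\iff[\![m]\!]=[\![n]\!],\qquad\mathbf q\simeq\mathbf r\iff[\![\mathbf q]\!]=[\![\mathbf r]\!].$$
Moreover, if $m,n$ are closed and $[\![m]\!]\ne[\![n]\!]$, then $\mathrm{Halt}(fm)\ne\mathrm{Halt}(fn)$ for some closed value $f:P\to1$ whose only unitaries are the single-qubit gates $H$ and $S$.

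*Proof.* Equal denotations imply contextual equivalence, by compositionality and (M4).

Let $m,n$ be closed, and suppose that $\mathrm{Halt}(fm)=\mathrm{Halt}(fn)$ for all $f$ as in the statement. Choose the countable set of §4 to include the unitaries and states of $m$ and $n$. Let $k:P\to1$ be a name.

For finitely supported dyadic $\theta\in\mathcal P$, Lemma 4.2.1 gives
$$Z_{km}(c(\theta))=\mathrm{Halt}(\hat km)=\mathrm{Halt}(\hat kn)=Z_{kn}(c(\theta)).$$
Such $\theta$ are dense in $\mathcal P$, so $km\approx kn$. Apply Proposition 5.1.2 with $\rho(k)$ the characteristic function of a Scott-open set $U\subseteq[\![P]\!]$. It gives $[\![m]\!](U)=[\![n]\!](U)$. Hence $[\![m]\!]=[\![n]\!]$.

For open or quantum terms, abstract first over the quantum variables and then over the classical ones. If a quantum term has empty $\mathbf\Gamma$, use a dummy variable of type $\mathbf I$. Abstraction preserves $\simeq$, and the denotation of an abstraction determines that of its body. So the closed case applies. ∎

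**Corollary 5.2.2.** The model of PFPC in [13] is equationally fully abstract with respect to PFPC contexts. Fair coins suffice in these contexts.

*Proof.* Omit quantum types and terms throughout, and add the equation $\mathrm{ev}(m\ \mathrm{or}_p\ n)=p\,\mathrm{ev}(m)+(1-p)\,\mathrm{ev}(n)$. The additional cases of Theorem 3.2.1 and Lemma 3.3.1 follow from linearity of integration. Weights become constants, and we allow only countably many biases in §4. The values of Lemma 4.2.1 are then PFPC terms with fair coins, and (M4) is supplied by [13]. The rest of the proof is unchanged. ∎

**Corollary 5.2.3.** Extend VQPL by any constructs that are interpreted compositionally in the same model, in such a way that $[\![M]\!]=\mathrm{Halt}(M)$ still holds for closed programs. Then terms of VQPL that are contextually equivalent remain so in the extension.

*Proof.* They have equal denotations by Theorem 5.2.1. ∎

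Thus no adequate implementation of parallel-or or of statistical tests can separate equivalent VQPL terms. For deterministic PCF the corresponding statement is false [18].

### 5.3 The Order is not Fully Abstract

Our last result adapts the kind of example by which Goubault-Larrecq motivates statistical termination testers [9, 10].

**Proposition 5.3.1.** There are closed terms $m,n:1\to1$ such that $\mathrm{Halt}(C[m])\le\mathrm{Halt}(C[n])$ for all contexts $C$, but $[\![m]\!]\not\le[\![n]\!]$.

*Proof.* Identify $[\![1\to1]\!]$ with $[0,1]$, and let $V_p$ be a value denoting $p$. Let $m=V_{1/2}$, and let $n$ choose fairly between $V_0$ and $V_1$. The open set $(0,1]$ has mass $1$ under $[\![m]\!]$ and mass $1/2$ under $[\![n]\!]$. So $[\![m]\!]\not\le[\![n]\!]$.

Given $C$, consider the program $C[a()]$ for a new name $a:1\to(1\to1)$. A run of this program calls $a$ some number of times, obtaining names $y_1,\dots,y_l$, and calls each $y_j$ some number $k_j$ of times. It has no other calls, and its weight $\omega$ is constant.

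If $a$ denotes the constant function with value $\nu$, this run contributes
$$\omega\prod_j\int y^{k_j}\,d\nu(y).$$
For $\nu=[\![m]\!]$, the $j$-th factor is $2^{-k_j}$. For $\nu=[\![n]\!]$, it is $1$ if $k_j=0$ and $1/2$ otherwise. Summing over runs and applying Theorem 3.2.1 and (M4) proves the inequality. ∎

## 6 Conclusion and Related Work

The closest results concern other models. Ehrhard, Pagani and Tasson [7] prove equational full abstraction of probabilistic coherence spaces for probabilistic PCF. Ehrhard and Tasson [8] extend this to call-by-push-value with recursive types. Clairambault and de Visme [5] prove full abstraction for the quantum lambda calculus. Tsukada and Asada [21] do so for Quantum FPC, which has higher-order quantum functions that VQPL lacks. Their comparison of models records no full abstraction result for VQPL.

We take from [7] the use of tests with numerical parameters and the comparison of power series. In that model the morphisms are themselves power series, so recovering coefficients completes the proof. In the present model they are arbitrary Scott-continuous maps, and this is why we need Lemma 4.3.3, the read-back theorem and the invariance argument.

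For valuation models, Goubault-Larrecq [9, 10] proves inequational full abstraction for languages with nondeterminism and statistical termination testers. Our theorem shows that, for equality in PFPC and VQPL, neither addition is needed. He also observed that a random program can fool the usual parallel-or tester [11], so that Plotkin's counterexample does not carry over directly. The recent solutions of the Jung–Tix problem [3, 23] provide Cartesian closed categories of continuous domains that are closed under valuations. We do not use them, and we never assume that higher types denote continuous domains.

Several other ingredients are known. Runs are a commutative, probabilistic form of eager normal forms [15]. Theorem 4.3.4 is in the spirit of Leventis's separation theorem for probabilistic Böhm trees in the untyped call-by-name calculus [16]. Products of tests and moment arguments are standard for labelled Markov processes [1], and such tests underlie the full abstraction of call-by-value applicative bisimilarity [6]. Tomographic tests were used for full abstraction in [19]. Theorem 3.2.1 is an approximation theorem in the tradition of Wadsworth [22]. Its proof combines Pitts's invariant relations [17], $\top\top$-lifting [14], and the reflection and reification of normalisation by evaluation [2].

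To conclude, the model of [12] identifies exactly the contextually equivalent terms of VQPL, although its order is strictly finer than the contextual preorder. We leave open which additional operators would make that order fully abstract. We have also not addressed the question, raised in [12], of extending this particular model to higher-order quantum functions.

## Appendix A. Shapes and Projections

In this appendix we prove Lemma 2.3.1. The classical part is the usual minimal invariance argument [17, 20].

*Parts (1) and (2).* By induction on shapes, the elements of $[\![P]\!]$ with a given shape form a Scott-clopen subset isomorphic to the product of the domains at its leaves. Distinct shapes give disjoint subsets.

Initially define $p_k$ as a partial map, undefined on elements that have no shape, and read the formula at function types as a Kleisli composite. Induction gives $p_k\le p_{k+1}\le\mathrm{id}$. The supremum $p$ is the identity at $1$ and at $Q(\mathbf A,\mathbf B)$. It acts componentwise on sums and products, commutes with fold, and sends a function $f$ to the Kleisli composite $pfp$. Both assertions follow once we show that $p=\mathrm{id}$.

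Write $e^*$ for the projection of an embedding $e$. We prove the following by induction on an open type $\Theta\vdash P$.

> Let $\vec C$ be closed types, and let $e_i$ be embeddings into $[\![C_i]\!]$ with $e_ie_i^*\le p$. Then the embedding $e=[\![\Theta\vdash P]\!](\vec e)$ into $[\![P[\vec C/\Theta]]\!]$ satisfies $ee^*\le p$.

Variables, constant types, sums and products are immediate. At a function type, $ee^*$ sends $f$ to $(e''e''^*)f(e'e'^*)$, where $e'$ and $e''$ are the embeddings for the argument and result types. So the induction hypothesis applies.

For $\mu X.P$, the domain of $e$ is the colimit of the initial chain. Its cocone $(i_j)$ satisfies $\sup_ji_ji_j^*=\mathrm{id}$, by the limit-colimit coincidence [20]. Put $d_j=e\,i_j$. Then $d_0$ is the empty map, and naturality of the initial algebra gives
$$d_{j+1}=\mathrm{fold}\circ[\![\Theta,X\vdash P]\!](\vec e,d_j).$$
Induction on $j$, using the hypothesis for $P$, yields $d_jd_j^*\le p$. Taking suprema gives $ee^*\le p$.

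For empty $\Theta$ the embedding $e$ is the identity, so $p=\mathrm{id}$.

*Part (3).* Interpret quantum types in $\mathbb N$-graded sets. Take $\oplus$ to be disjoint union and $\otimes$ to be the product with degrees added. Take $\mathbf I$ and $\mathbf{qbit}$ to be single points of degrees $0$ and $1$, and $\mu$ to be the initial algebra. A closed type then denotes its set of shapes, graded by $|s|$.

The functor $\mathcal S\mapsto\bigoplus_{s\in\mathcal S}\mathrm M_{2^{|s|}}(\mathbb C)$ takes values in the subcategory of $\mathbf Q$ whose maps are $*$-homomorphisms. It preserves colimits, because it is a coproduct of copower functors. It preserves tensor products, because $\otimes$ distributes over coproducts there [12, §6.2]. It therefore preserves the initial chains and their colimits, and so commutes with the interpretation of types. ∎

## Appendix B. Proof of the Read-back Theorem

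### B.1 Overview of the Proof Strategy

We prove Theorem 3.2.1 by two inequalities. Evaluation is bounded by the denotation because the denotation satisfies the evaluation equations. For the converse we use a logical relation between elements of the model and values with constants. Throughout, $K_F=[\![F]\!]$.

### B.2 Evaluation is Below Denotation

Let $G$ be the reading $v\mapsto[\![v]\!]$, and use the oracle $o_G$. Consider the property
$$\mathcal MG(\mathrm{ev}(m))\le[\![m]\!]\ \text{ for all }m,\qquad\mathrm{qev}(\mathbf q)\le[\![\mathbf q]\!]\ \text{ for all }\mathbf q.$$
It holds for the zero maps and is closed under directed suprema.

The property implies $\mathcal MG(\mathrm{ap}(V,v))\le[\![V]\!]([\![v]\!])$ and $\mathrm{qap}(V)\le[\![V]\!]$. For abstractions this follows from the substitution lemma in (M4), and for constants equality holds. Using these inequalities, and substitution again for case and lift, each equation of §3.1 preserves the property. So it holds for $\mathrm{ev}_G$ and $\mathrm{qev}_G$.

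It follows that $\Psi(G)\le G$, and hence $T\le G$. By monotonicity,
$$\mathcal MT(\mathrm{ev}_T(m))\le[\![m]\!],\qquad\mathrm{qev}_T(\mathbf q)\le[\![\mathbf q]\!].\tag{B.1}$$
From now on the oracle is $o_T$.

### B.3 The Logical Relation

Consider families $\mathcal R$ of relations $\mathcal R_F\subseteq[\![F]\!]\times\mathrm{Val}(F)$ such that every set $\{d:d\mathrel{\mathcal R}V\}$ is Scott-closed and contains $0$. They form a complete lattice. Extend each family to all types by requiring equal shapes and related leaves.

Call a pair $(\kappa,\kappa')$ of Scott-continuous maps into $[0,1]$ *$\mathcal R$-compatible* if $d\mathrel{\mathcal R}v$ implies $\kappa(d)\le\kappa'(v)$. For $\nu\in\mathcal M[\![P]\!]$ and $\nu'\in\mathcal M\,\mathrm{Val}(P)$, define
$$\nu\mathrel{\widehat{\mathcal R}}\nu'\iff\int\kappa\,d\nu\le\int\kappa'\,d\nu'\ \text{ for all $\mathcal R$-compatible }(\kappa,\kappa').$$
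This lifting is monotone in $\mathcal R$. For fixed $\nu'$, the related $\nu$ form a Scott-closed set containing $0$. The definition also gives two rules.

- **Unit.** If $d\mathrel{\mathcal R}v$, then $\delta_d\mathrel{\widehat{\mathcal R}}\delta_v$.
- **Bind.** Suppose $\nu\mathrel{\widehat{\mathcal R}}\nu'$, and $f,g$ are Scott-continuous with $f(d)\mathrel{\widehat{\mathcal R}}g(v)$ whenever $d\mathrel{\mathcal R}v$. Then $(d\leftarrow\nu;f(d))\mathrel{\widehat{\mathcal R}}(v\leftarrow\nu';g(v))$.

**Lemma B.3.1.** There is such a family $\lhd$ for which:

- at type $Q(\mathbf A,\mathbf B)$, $\chi\lhd V$ iff $\chi\le T(V)$;
- at type $P\to R$, $f\lhd V$ iff $f(d)\mathrel{\widehat\lhd}\mathrm{ap}(V,v)$ for all $d\lhd v$.

*Proof.* Define $\Delta(\mathcal R,\mathcal R')$ by these two clauses, using $\mathcal R$ for arguments and $\widehat{\mathcal R'}$ for results. It is antitone in $\mathcal R$ and monotone in $\mathcal R'$. Apply the Knaster–Tarski theorem to pairs of families, with the order reversed in the first component. It gives $\mathcal R^+\subseteq\mathcal R^-$ with
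$$\mathcal R^+=\Delta(\mathcal R^-,\mathcal R^+),\qquad\mathcal R^-=\Delta(\mathcal R^+,\mathcal R^-).$$

We show by induction on $k$ that $d\mathrel{\mathcal R^-}v$ implies $p_kd\mathrel{\mathcal R^+}v$. It suffices to treat atomic types. The case $k=0$ and the types $Q(\mathbf A,\mathbf B)$ are immediate.

Let $f\mathrel{\mathcal R^-}V$ and $d\mathrel{\mathcal R^-}v$. Then $p_kd\mathrel{\mathcal R^+}v$, so $f(p_kd)\mathrel{\widehat{\mathcal R^-}}\mathrm{ap}(V,v)$. If $(\kappa,\kappa')$ is $\mathcal R^+$-compatible, then $(\kappa p_k,\kappa')$ is $\mathcal R^-$-compatible. Hence $p_{k+1}(f)(d)\mathrel{\widehat{\mathcal R^+}}\mathrm{ap}(V,v)$, as required.

Since $\sup_kp_k=\mathrm{id}$, Scott-closedness gives $\mathcal R^-=\mathcal R^+$. We take this family as $\lhd$. ∎

**Lemma B.3.2.** For all $d$ and $v$: (a) $d\lhd\underline d$; (b) if $d\lhd v$, then $d\le T(v)$.

*Proof.* We prove simultaneously, by induction on $k$, that $p_kd\lhd\underline d$ and that $d\lhd v$ implies $p_kd\le T(v)$. Only the step at function types needs an argument.

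For (a), let $d\lhd v$. Then $p_kd\le T(v)$, so
$$p_{k+1}(f)(d)\le\mathcal Mp_k\big(f(Tv)\big).$$
Since $p_ky\lhd\underline y$ for all $y$, the right side is $\widehat\lhd$-related to $f(Tv)$, regarded as a valuation on patterns. That valuation is $\mathrm{ap}(\underline f,v)$. Thus $p_{k+1}f\lhd\underline f$.

For (b), let $f\lhd V$ and let $d$ be arbitrary. Since $p_kd\lhd\underline d$, we have $f(p_kd)\mathrel{\widehat\lhd}\mathrm{ap}(V,\underline d)$. For every Scott-continuous $\kappa$, the pair $(\kappa p_k,\kappa T)$ is compatible. Therefore
$$p_{k+1}(f)(d)\le\mathcal MT(\mathrm{ap}(V,\underline d))=T(V)(d).$$

Taking suprema over $k$ proves both statements. ∎

By (b), $\nu\mathrel{\widehat\lhd}\nu'$ implies $\nu\le\mathcal MT(\nu')$. At observable types there are no leaves, so $\lhd$ is equality and $\widehat\lhd$ is the usual order on valuations.

### B.4 The Fundamental Lemma

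**Lemma B.4.1.** Let $\Phi\vdash m:P$ and $\Phi;\mathbf\Gamma\vdash\mathbf q:\mathbf A$ have no constants $\underline d$, with $\Phi$ arbitrary. If $\gamma\lhd\vec v$ componentwise, then
$$[\![m]\!]\gamma\mathrel{\widehat\lhd}\mathrm{ev}(m[\vec v]),\qquad[\![\mathbf q]\!]\gamma\le\mathrm{qev}(\mathbf q[\vec v]).$$

*Proof.* We use simultaneous induction on the typing derivations.

*First-order classical constructs.* Variables and $()$ follow from Unit. Pairs, projections, injections, fold and unfold follow from Bind and Unit, since $\lhd$ is defined leafwise. For case, use Bind and the hypothesis for the selected branch in the extended context.

*Classical functions.* For $\lambda x.m$ and $d\lhd v$, the hypothesis relates $[\![m]\!](\gamma,d)$ to $\mathrm{ev}(m[\vec v,v])=\mathrm{ap}(\lambda x.m[\vec v],v)$. So the two abstractions are related, and Unit applies. For application, use Bind twice and Lemma B.3.1.

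*Quantum functions.* The hypothesis gives
$$[\![\mathbf q]\!]\gamma\le\mathrm{qev}(\mathbf q[\vec v])=T(\lambda\vec{\mathbf x}.\mathbf q[\vec v]),$$
so Unit applies to quantum abstractions. For new, meas and $U$, equality holds.

*Quantum application.* We have $T=\mathrm{qap}$ at type $Q(\mathbf A,\mathbf B)$. The hypothesis for $m$ therefore gives $[\![m]\!]\gamma\le\mathcal M(\mathrm{qap})(\mathrm{ev}(m[\vec v]))$. Take barycentres and compose with the inequality for $\mathbf q$.

*Remaining constructs.* For run, $\mathbf{init}$, lift and the linear constructs, both sides apply the same monotone operation to their subterms. We use that $\widehat\lhd$ is the usual order at observable types. For lift we apply the hypothesis to $\mathbf r$ at $(\gamma,b)\lhd(\vec v,b)$, for each observable value $b$. ∎

*Proof of Theorem 3.2.1.* Every $K$-term is obtained from a term without constants by substituting constants $\underline\gamma$ for variables. Lemma B.3.2(a) gives $\gamma\lhd\underline\gamma$. Lemmas B.4.1 and B.3.2(b) then give
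$$[\![m]\!]\le\mathcal MT(\mathrm{ev}_T(m)),\qquad[\![\mathbf q]\!]\le\mathrm{qev}_T(\mathbf q).$$
Together with (B.1), these are the required equalities. For a value, the first reads $\delta_{[\![v]\!]}=\delta_{T(v)}$, so $[\![v]\!]=T(v)$. ∎
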